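\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Gibbsianness and non-Gibbsianness of locally thinned random fields at intermediate densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the field of isolated particles of an i.i.d.\ Bernoulli field of density $p$ on $\Z^d$. Engler, Jahnel and K\"ulske proved that it is Gibbs for $p$ close to $0$ or $1$, and asked what happens in between.

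The answer depends on the dimension. For $d\le5$ the field is Gibbs for every $p$. For large $d$ it is non-Gibbs for all $p$ between $(1+o(1))\log d/(2d)$ and $1-(1+o(1))\e/(2d)$. The upper end of this range is asymptotically exact, and the lower end is exact up to a constant factor. The proofs use a recursion for marginals, a bootstrap for a spectral gap, and an infrared bound on a decorated lattice.
\end{abstract}

\section{Introduction}

Mat\'ern's first hardcore process arises from a Poisson process by deleting every point that has another point nearby~\cite{Mat}. Its lattice version starts from the Bernoulli field of density $p$ on $\Z^d$ and deletes every particle with an occupied neighbor. The result is finitely dependent, but this says little about its conditional probabilities. Local maps can destroy the Gibbs property, typically through a phase transition in the original system conditioned on its image~\cite{EFS}. For the complementary map, which deletes the isolated particles, this happens at high density~\cite{JK}. See \cite{HKS,KS} for that map on trees and on the line.

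Engler, Jahnel and K\"ulske~\cite{EJK} proved that the lattice Mat\'ern field is Gibbs when $p$ is below an unspecified threshold. They also proved it when $1-p$ is below an explicit threshold, which is asymptotic to $1/(4d^2)$. They left open whether the Gibbs property holds for all $p$, and reported computations in small planar boxes that point in this direction. To our knowledge these are the best results so far.

We prove that the Gibbs property holds for all $p$ if $d\le5$. In high dimensions it fails for all $p$ outside two short intervals at the ends of $[0,1]$. Table~\ref{tab1} summarizes the results.

\begin{table}[ht]
\centering
\caption{The Bernoulli field projected to its isolated particles}\label{tab1}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
dimension & range of $p$ & image measure & reference\\ \hline
$d\le5$ & $0\le p\le1$ & Gibbs & Thm.~\ref{thmG}(i)\\
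$d\ge7$ & $p\ge1-\frac{\e}{2d}$ & Gibbs & Thm.~\ref{thmG}(ii)\\
all $d$ & $p\le c\,\frac{\log(2d)}{d}$ & Gibbs & Thm.~\ref{thmG}(iii)\\
$d\ge d_0(\eps)$ & $(1+\eps)\frac{\log d}{2d}\le p\le1-(1+\eps)\frac{\e}{2d}$ & non-Gibbs & Thm.~\ref{thmN}
\end{tabular}
\end{table}

We keep the two-layer view of~\cite{EJK} but use different tools. Low dimensions and high densities are treated by a recursion for marginals and a change of variables that makes it contract. This is the method of Weitz~\cite{We}, as developed in \cite{LLY,LL}. Low densities are treated by a spectral gap, proved by an induction in the spirit of Lu and Yau~\cite{LY} and a second-order Poincar\'e inequality, compare~\cite{Ch}. The idea that spectral methods reach further than tree recursions appears for hardcore systems in \cite{CCCYZ,GJM}. For non-Gibbsianness we combine Gaussian domination \cite{FSS,FILS} with a mean-field variational argument, a combination used by Biskup and Chayes~\cite{BC}. Entropy bounds for hardcore models go back to Kahn~\cite{Ka}. Hadas and Peled~\cite{HP} recently proved long-range order for the hardcore model on $\Z^d$ at activities $C\log d/d$, also using reflection positivity. We reach the constant $\e$ because we are free to design the graph.

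Section~\ref{SecSet} states the results, and Section~\ref{SecStr} reduces them to three propositions. Section~\ref{SecRem} discusses the thresholds and what remains open. Section~\ref{SecPro} contains the proofs.

\section{Setting and main results}\label{SecSet}

Let $\mu_p$ be the Bernoulli product measure of density $p$ on $\Omega=\{0,1\}^{\Z^d}$. We identify a configuration with its set of occupied sites. The thinning map and the thinned measure are
\[
(T\omega)_x=\omega_x\prod_{y\sim x}(1-\omega_y),\qquad \mu'_p=\mu_p\circ T^{-1}.
\]
The image $\Omega'=T(\Omega)$ consists of the independent sets of $\Z^d$. As in~\cite{EJK}, we call $\mu'_p$ a \emph{Gibbs measure} if it satisfies the DLR equations for a \emph{quasilocal specification}. This is a proper and consistent family of kernels $(\gamma'_\Lambda)_{\Lambda\Subset\Z^d}$ that are continuous in the boundary condition.

\begin{thm}[Gibbsianness]\label{thmG}
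There is an absolute constant $c>0$ such that $\mu'_p$ is a Gibbs measure in each of the following cases:
\begin{enumerate}
\item[(i)] $d\le5$ and $p\in[0,1]$;
\item[(ii)] $d\ge1$ and $1-p\le\min\{1/5,\e/(2d)\}$;
\item[(iii)] $d\ge1$ and $p\le c\log(2d)/d$.
\end{enumerate}
\end{thm}

\begin{thm}[Non-Gibbsianness]\label{thmN}
For every $\eps>0$ there is $d_0$ such that $\mu'_p$ is not a Gibbs measure if $d\ge d_0$ and
\begin{equation}\label{window}
(1+\eps)\frac{\log d}{2d}\le p\le1-(1+\eps)\frac{\e}{2d}.
\end{equation}
In fact, the single-site conditional probabilities have no version that is continuous on $\Omega'$.
\end{thm}

For large $d$, let $p_1(d)$ and $p_2(d)$ be the infimum and the supremum of the non-Gibbsian densities. The two theorems give
\[
c\,\frac{\log d}{d}\le p_1(d)\le(1+o(1))\frac{\log d}{2d},
\qquad 1-p_2(d)=(1+o(1))\frac{\e}{2d}.
\]

\section{Strategy of proof}\label{SecStr}

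For $p\in\{0,1\}$ the measure $\mu'_p$ is concentrated on the empty set and is trivially Gibbs. From now on $0<p<1$ and
\[
q=1-p,\qquad\lambda=p/q,\qquad\ell=-\log q.
\]
We write $N(x)$ for the set of neighbors of $x$, and $N[A]$ for the union of $A$ and its neighbors.

\subsection{Reduction to first-layer constraint models}

A \emph{first-layer model} $(V,\G)$ consists of a set $V\Subset\Z^d$ and a set $\G$ of \emph{constrained} sites, of which only $\G\cap V$ matters. A configuration $\omega\subset V$ is \emph{feasible} if every site of $\omega\cap\G$ has a neighbor in $\omega$. Put
\[
Z(V,\G)=\sum_{\omega\text{ feasible}}\lambda^{|\omega|},\qquad
\nu_{V,\G}(\omega)=\frac{\lambda^{|\omega|}}{Z(V,\G)}.
\]
We omit $\G$ when all sites are constrained. The models of~\cite{EJK} are of this kind. The larger class has two closure properties, both immediate from the definition.
\begin{enumerate}
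\item[(F1)] Fix the spins on $R\subset V$ so that each occupied constrained site of $R$ has an occupied neighbor in $R$. Then the conditional law is a first-layer model on $V\sm R$, in which the neighbors of the occupied sites of $R$ are no longer constrained. In particular, conditioning on $\omega_x=0$ deletes $x$.
\item[(F2)] Given that the set of isolated particles is $I$, the remaining particles have law $\nu_{V\sm N[I]}$.
\end{enumerate}
Let $B_r$ be the ball of radius $r$ around $0$. Our mixing condition is
\[
\lim_{r\to\infty}\ \sup_{\substack{0\in V,\tilde V\Subset\Z^d\\ V\cap B_r=\tilde V\cap B_r}}
\big|\nu_V(\omega_0=0)-\nu_{\tilde V}(\omega_0=0)\big|=0.\tag{$\mathrm M_d$}
\]

\begin{lem}\label{lemRed}
(a) If $(\mathrm M_d)$ holds, then $\mu'_p$ is a Gibbs measure on $\Z^d$.

(b) Let $d\ge4$. If the single-site conditional probabilities of $\mu'_p$ on $\Z^d$ have a version that is continuous on $\Omega'$, then $(\mathrm M_{d-3})$ holds.
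\end{lem}

\subsection{Mixing and its failure}

By Lemma~\ref{lemRed}, the theorems follow from the next three propositions.

\begin{prop}[Low dimensions and high densities]\label{propRec}
Condition $(\mathrm M_d)$ holds if $d\le5$. It also holds if $q\le\min\{1/5,\e/(2d)\}$.
\end{prop}

\begin{prop}[Low densities]\label{propLow}
There is an absolute constant $c>0$ such that $(\mathrm M_d)$ holds for $p\le c\log(2d)/d$.
\end{prop}

\begin{prop}[Intermediate densities]\label{propFail}
For every $\eps>0$ and all large $d$, condition $(\mathrm M_{d-3})$ fails for all $p$ satisfying \eqref{window}.
\end{prop}

\section{The thresholds and the remaining regimes}\label{SecRem}

This section is heuristic and is not used in the proofs. Subdivide every edge of an $m$-regular lattice once, and call the original sites hubs. If the constraints at the hubs are ignored, the new sites can be summed out. The \emph{empty} hubs then form a lattice gas with activity $q/p$ and weight $q$ for each adjacent pair. For $p$ near $1$ this is almost a hardcore gas, whose mean-field threshold is $mq=\e$. For small $p$ nearly all hubs are empty until $q^m$ is about $p$, that is, until $mp\approx\log m$. With $m=2d$ these are the two ends of~\eqref{window}. So the singularity comes from thinned configurations that leave a decorated lattice unfixed, rather than from the empty configuration examined in~\cite{EJK}.

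Two questions remain open. First, we expect $p_1(d)\sim\log d/(2d)$, but we prove this only up to a constant factor. Second, our $d_0$ is not explicit, and we do not know the smallest dimension with a non-Gibbsian density. On the $12$-regular tree, the symmetric fixed point of the above gas is numerically unstable near $p=0.55$. This suggests that $d\le5$ is the limit of tree recursions, and that the smallest such dimension may be $6$.

\section{Proofs}\label{SecPro}

Notation introduced in a subsection is local to it.

\subsection{Proof of Lemma~\ref{lemRed}}

(a) For finite $S$ and $A$ put $\rho(S,A)=Z(S\sm A)/Z(S)$. This is a product of at most $|A|$ probabilities of the kind appearing in $(\mathrm M_d)$. Hence $\rho(\cdot,A)$ extends to a continuous function of arbitrary $S\subset\Z^d$. Given $\Lambda\Subset\Z^d$ and $\omega'\in\Omega$, let $S=\Z^d\sm N[\omega'\sm\Lambda]$ and define
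\[
\gamma'_\Lambda(\xi\,|\,\omega')\ \propto\ \lambda^{|\xi|}\rho(S,N[\xi])\,\one\{\xi\subset\Lambda\cap S\text{ is independent}\}.
\]
The normalization is at least $1$, so these kernels are continuous.

Replace $S$ by $S\cap Q$ for a large box $Q$. The weights become proportional to $\lambda^{|\xi|}Z(Q\sm N[\xi\cup(\omega'\sm\Lambda)])$. The resulting kernels are consistent, and they are the conditional probabilities of the thinned Bernoulli field on $Q$. As $Q\uparrow\Z^d$ they converge uniformly to $\gamma'$, and the fields converge weakly to $\mu'_p$. Consistency and the DLR equations pass to the limit.

\medskip
(b) For $V\Subset\Z^{d-2}$ define $\omega^V\subset\Z^{d-2}\times\Z^2$ by prescribing its fiber over each $v\in\Z^{d-2}$:
\[
\begin{array}{c|cc}
 & v\in V& v\notin V\\ \hline
v\text{ even}&\{(1,1),(-1,-1)\}&\{(1,0)\}\\
v\text{ odd}&\{(1,-1),(-1,1)\}&\{(-1,0)\}
\end{array}
\]
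This set is independent. It has neither a site nor a neighbor in $V\times\{0\}$, and every site of the outer boundary of $V\times\{0\}$ is one of its neighbors.

Let $0\in V$, and condition $\mu'_p$ to agree with $\omega^V$ on a large box minus the origin. This event has positive probability and forces the outer boundary of $V\times\{0\}$ to be empty in the first layer. So the conditional odds of $\omega'_0=1$ equal $\lambda\rho(V,N[0])$. A continuous version of the conditional probability must have these odds at $\omega^V$. Since $\Omega'$ is compact and $V\mapsto\omega^V$ is local, $\rho(V,N[0])$ is uniformly continuous in $V$.

Now let $0\in V\Subset\Z^{d-3}$, and obtain $V^+\subset\Z^{d-2}$ by attaching a leaf $0^+$ to $0$. Let $Z^*$ be the partition function on $V\sm\{0\}$ with the neighbors of $0$ unconstrained. Then
\[
Z(V^+)=Z(V)+\lambda^2Z^*,\qquad Z(V)=Z(V\sm\{0\})+\lambda Z^*-\lambda Z(V\sm N[0]).
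\]
Write $\rho=\rho(V,N[0])$ and $\rho^+=\rho(V^+,N[0^+])=Z(V\sm\{0\})/Z(V^+)$. Eliminating $Z^*$ gives
\[
\nu_V(\omega_0=0)=\frac{\rho^+(1+\lambda+\lambda^2\rho)}{1+\lambda\rho^+}.
\]
Both $\rho$ and $\rho^+$ are uniformly continuous in $V$, so $(\mathrm M_{d-3})$ follows.\qed

\subsection{Proof of Proposition~\ref{propRec}}

\subsubsection{The recursion}

Put $k=2d-1$ and $g(V,\G,u)=-\log\nu_{V,\G}(\omega_u=0)$. Let $y_1,\dots,y_N$ be the neighbors of $u$ in $V$, listed so that exactly the first $n$ are constrained. Put $V'=V\sm\{u\}$ and $\G_i=\G\sm\{u,y_i,\dots,y_N\}$.

\begin{lem}\label{lemRec}
We have $g(V,\G,u)=\log(1+R)$, where
\begin{equation}\label{rec}
R=\lambda(1-\e^{-X})\prod_{i=1}^n\frac1{1-t_i},\qquad
t_i=p\exp\Big(-\sum_jg(V'\sm\{z_1,\dots,z_{j-1}\},\G_i,z_j)\Big).
\end{equation}
Here $z_1,z_2,\dots$ are the neighbors of $y_i$ in $V'$. Moreover, $X=\infty$ if $u\notin\G$, and otherwise
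\[
X=\sum_{i=1}^Ng(V'\sm\{y_1,\dots,y_{i-1}\},\G_1,y_i).
\]
\end{lem}

\begin{proof}
The configurations without $u$ have total weight $Z(V',\G_{n+1})$. Those with $u$ have total weight $\lambda Z(V',\G_1)(1-\e^{-X})$, because for $u\in\G$ the number $\e^{-X}$ is the $\nu_{V',\G_1}$-probability that all $y_i$ are empty. Next, $Z(V',\G_{i+1})/Z(V',\G_i)$ is the $\nu_{V',\G_i}$-probability that $y_i$ is not an isolated particle. Given that its neighbors are empty, the unconstrained site $y_i$ is occupied with probability $p$. So this ratio is $1-t_i$.
\end{proof}

Call $(V,\G,u)$ \emph{regular} if $n\le k$ and if $u$ is unconstrained or has an unconstrained neighbor. All triples on the right-hand sides in Lemma~\ref{lemRec} are regular: $y_i$ is unconstrained and has lost the neighbor $u$, and $z_j$ has the unconstrained neighbor $y_i$. An unconstrained site has $R\ge\lambda$, so each term of $X$ is at least $\ell$. Hence a regular triple satisfies
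\[
X\ge(n+1)\ell,\qquad \lambda p\le R\le\lambda q^{-k}.
\]
For any triple, $\nu_{V,\G}(\omega_u=0)$ is a Lipschitz function of finitely many regular values of $g$. It therefore suffices to show that the recursion contracts on regular triples.

\subsubsection{Contraction for $d\le5$}

Regard $\log g$ as a function of the logarithms of the values of $g$ on the right-hand side. The sum of the absolute values of its partial derivatives is
\begin{equation}\label{gain}
\frac1{\Phi(R)}\Big(\sum_{i=1}^n\frac{t_i}{1-t_i}\log\frac p{t_i}+\frac X{\e^X-1}\Big),
\qquad\Phi(R)=\Big(1+\frac1R\Big)\log(1+R).
\end{equation}
We show that this is less than $1$ for $n\le9$, $t_i\in[0,p]$ and $X\in[(n+1)\ell,\infty]$. By compactness it is then at most some $\eta<1$. Let $\delta_r<\infty$ be the largest difference of $\log g$ between two regular triples that agree within distance $r$ of $u$. Interpolating the inputs linearly in $\log g$ gives $\delta_r\le\eta\delta_{r-2}$, which proves $(\mathrm M_d)$.

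For $a\in[0,1)$ define
\begin{gather*}
I_a=\inf_{R>0}\big(\Phi(R)-a\log R\big),\qquad \xi_a(X)=\frac X{\e^X-1}-a\log(1-\e^{-X}),\\
M_a(p)=\sup_{0<t<p}\Big(\frac t{1-t}\log\frac pt+a\log(1-t)\Big).
\end{gather*}
The function $\xi_a$ is convex and decreasing. Using $\Phi(R)\ge I_a+a\log R$ and \eqref{rec}, we see that it suffices to find $a$ with
\begin{equation}\label{star}
nM_a(p)+\xi_a((n+1)\ell)<I_a+a\log\lambda.
\end{equation}
We have $I_0=1$. For $a>0$ the infimum is attained where $\log(1+R)=(1-a)R$. Differentiation also gives
\begin{equation}\label{root}
M_a(p)=(1+a)t+a\log(1-t),\quad\text{where }t\in(0,p)\text{ solves }t\,\e^{(1+a)(1-t)}=p.
\end{equation}
This root is unique and increases with $p$. So does $M_a'(p)=\e^{-(1+a)(1-t)}/(1-t)$, and hence $M_a$ is increasing and convex.

We also have $M_a\le M_0\le\ell/\e$. Indeed, $s=\e M_0\le\e$ satisfies $p=s\e^{-s/\e}$ by \eqref{root}. Therefore $1-\e^{-s}\le s\e^{-s/2+s^2/24}\le p$, that is, $s\le\ell$.

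\paragraph{Case $(n+1)\ell\le2$.} Take $a=0$. With $x=(n+1)\ell$, the left side of \eqref{star} is at most $0.9x/\e+\xi_0(x)$. This convex function equals $1$ at $x=0$ and is less than $0.9753$ at $x=2$. So \eqref{star} holds.

\paragraph{Case $(n+1)\ell>2$.} Now $\ell>0.2$ and $p>0.18$. The left side of \eqref{star} is convex in $n$, so it suffices to check the real values $n=\max\{0,2/\ell-1\}$ and $n=9$. At the first of these it is at most
\begin{equation}\label{leftend}
1.8/\e+\xi_a(2)<0.9753+0.1455\,a.
\end{equation}
Split the range of $p$ into the intervals $[p_-,p_+]$ of Table~\ref{tab2}. For $n=9$ the left side is at most the convex function
\[
\mathsf L(p)=9M_a(p)+\xi_a(-10\log(1-p_-)).
\]
The right side is at least the concave increasing function $\mathsf R(p)=I_a+a\,h(p)$. Here $h(p)=\log\lambda$ in the first three rows, $h(p)=4p-2$ in the fourth, and $h(p)=\log9$ in the last. The table shows that $\mathsf L<\mathsf R$ at both ends of each interval, hence throughout. It also shows that $\mathsf R(p_-)$ exceeds \eqref{leftend}. This proves \eqref{star}.

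\begin{table}[ht]
\centering
\caption{Values at $p_-$ and $p_+$. Lower bounds are shown for $I_a$ and $\mathsf R$, upper bounds for $\mathsf L$.}\label{tab2}
\begin{tabular}{c|c|c|c|c|c}
$[p_-,p_+]$&$a$&$I_a$&root $t$ in \eqref{root}&$\mathsf L$&$\mathsf R$\\ \hline
$[0.18,0.25]$&$0.2$&1.354&0.0581, 0.0832&0.867, 1.089&1.050, 1.134\\
$[0.25,0.35]$&$0.3$&1.386&0.0751, 0.1101&0.858, 1.163&1.056, 1.200\\
$[0.35,0.5]$&$0.45$&1.335&0.0941, 0.1447&0.894, 1.321&1.056, 1.335\\
$[0.5,0.9]$&$2/3$&1.075&0.1142, 0.2639&0.994, 2.129&1.075, 2.141\\
$[0.9,1]$&$2/3$&1.075&0.2639, 0.3242&2.121, 2.513&2.539, 2.539
\end{tabular}
\end{table}

\subsubsection{Contraction at high density}

Let $q\le\min\{1/5,\e/(k+1)\}$. We now view \eqref{rec} as a recursion for the quantities $\beta=-\log(1-t)\in[0,\ell]$. It reads
\[
t=p\prod_{j=1}^m\frac1{1+R_j},\qquad R_j=\lambda\e^{Y_j}(1-\e^{-X_j}),\qquad
X_j=\sum_{i=1}^{N_j}\log(1+\lambda\e^{Y_{ji}})\ \text{ or }\ X_j=\infty.
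\]
Here $Y_j$ is a sum of $n_j\le k$ inputs $\beta$, each $Y_{ji}$ is a sum of at most $k$ inputs, and $N_j\ge n_j+1$. All inputs belong to sites within distance three. We show that the recursion contracts in the variable $\sqrt\beta$, which gives $(\mathrm M_d)$ as before.

Suppose $|\dd\beta|\le\sqrt\beta$ for all inputs. By Cauchy--Schwarz, $|\dd Y_j|\le\sqrt{n_jY_j}$ and $|\dd Y_{ji}|\le\sqrt{kY_{ji}}$. For each $i$ we have $\e^{-X_j}\le q^{N_j-1}\lambda^{-1}\e^{-Y_{ji}}$, and $\sqrt Y\e^{-Y}\le(2\e)^{-1/2}$. Thus
\[
\frac{|\dd X_j|}{\e^{X_j}-1}\le N_jq^{N_j-1}\frac q{p^2}\sqrt{\frac k{2\e}}
\le\zeta(n_j),\qquad\text{where }\zeta(n)=\tfrac12(n+1)5^{-n}.
\]
So $|\dd\log R_j|\le\sqrt{n_jY_j}+\zeta(n_j)$. Since $1+R_j\ge1+\lambda p>4$, we have for every $j$
\[
t\le4^{1-m}\frac p{R_j}\le4^{1-m}\frac{q\,\e^{-Y_j}}{1-5^{-n_j-1}},\qquad 1-t\ge\frac{R_j}{1+R_j}.
\]
Using $\beta\ge t$, $Y\e^{-Y}\le1/\e$ and $m2^{1-m}\le1$, we find that the output satisfies
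\[
\frac{|\dd\beta|}{\sqrt\beta}\le\sqrt t\sum_j|\dd\log R_j|
\le\sqrt{\frac q\e}\ \max_{n\le k}\frac{\sqrt n+\sqrt\e\,\zeta(n)}{\sqrt{1-5^{-n-1}}}.
\]
The square of the last fraction is below $0.85$ for $n=0$, below $1.85$ for $n=1$, and below $n+1/2$ for $n\ge2$. The bound is therefore strictly less than $\sqrt{q(k+1)/\e}\le1$.\qed

\subsection{Proof of Proposition~\ref{propLow}}

Put $M=\e^{2d\lambda}$ and $\theta=\lambda M$. We write $A\lesssim B$ if $A\le CM^CB$ with an absolute constant $C$. We assume
\begin{equation}\label{small}
\lambda M^{C_0}\le1/C_0
\end{equation}
for a large absolute constant $C_0$. This holds if $p\le c\log(2d)/d$ and $c$ is small. In particular $\theta\le1$, $q\ge1/2$ and $d\lambda\lesssim1$.

\subsubsection{A Poincar\'e inequality by induction}

Fix a model $(V,\G)$, with probability $\PP$ and expectation $\E$. Define
\[
u_y=\one\{y\in\G\}\prod_{x\in N[y]\cap V}(1-\omega_x),\qquad W_x=\lambda\prod_{y\sim x}(1+\lambda u_y)\in[\lambda,\theta].
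\]
Let $D_x\omega$ be obtained by removing $x$ and then all constrained particles that have become isolated. If $\omega$ is feasible and $\omega_x=0$, its other feasible preimages under $D_x$ are
\begin{equation}\label{birth}
\omega\cup\{x\}\cup L,\qquad L\subset\{y\sim x:u_y(\omega)=1\},
\end{equation}
where $L=\emptyset$ is excluded if $u_x(\omega)=1$. Their total weight relative to $\omega$ is $W_x-\lambda u_x$. Hence
\begin{equation}\label{odds}
\PP(\omega_x=1)\le\theta\,\PP(\omega_x=0).
\end{equation}
By (F1), this remains true after conditioning other sites to be empty. Put
\[
\EE_x(f)=\E(f-f\circ D_x)^2,\qquad\EE(f)=\sum_x\EE_x(f),
\]
and let $\kappa\ge1$ be the least constant with $\Var f\le\kappa\EE(f)$ for all $f$.

For $v\in V$ we define a partition $\FF_v$. If $v\notin\G$, it is generated by $\omega_v$. If $v\in\G$, list the neighbors of $v$ as $y_1,y_2,\dots$. The atoms are then $\{\omega_v=0\}$ and
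\[
A_{v,i}=\{\omega_v=1,\ \omega_{y_1}=\dots=\omega_{y_{i-1}}=0,\ \omega_{y_i}=1\}.
\]

\begin{lem}\label{lemKey}
For all $f$ we have $\sum_v\Var\E[f|\FF_v]\le C_1M^{C_1}(1+\lambda\kappa^3)\,\EE(f)$, where $C_1\ge1$ is absolute.
\end{lem}

We first deduce that $\kappa\le K:=2C_1M^{C_1}$ for all models, by induction on $|V|$. By (F1), each atom of $\FF_v$ carries a smaller model. Its maps $D_x$ agree with the original ones. The induction hypothesis therefore gives
\begin{equation}\label{LY}
\Var f\le K\big(\EE(f)-\EE_v(f)\big)+\Var\E[f|\FF_v].
\end{equation}
With $f_0=\E[f\,|\,\omega_v=0]$, the last term is at most
\[
\E[\omega_v(f-f_0)^2]\le2\EE_v(f)+2\theta\,\E[(1-\omega_v)(f-f_0)^2]\le(2+2\theta K)\,\EE(f).
\]
So $\kappa\le5K$, and \eqref{small} yields $\lambda\kappa^3\le1$. Now sum \eqref{LY} over $v$ and apply Lemma~\ref{lemKey}. We get $|V|\Var f\le K(|V|-1)\EE(f)+K\EE(f)$, which closes the induction.

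\subsubsection{Linearization of local sums}

To prepare the proof of Lemma~\ref{lemKey} we add marks $\iota_y=\tau_yu_y$, where the $\tau_y$ are i.i.d.\ Bernoulli($p$) and independent of $\omega$. Let $\xi=(\omega,\iota)$, so that there are two coordinates over each site. For a function $F$ on $\{0,1\}^{V\times\{1,2\}}$, let $\partial_iF$ be its value at $\xi_i=1$ minus its value at $\xi_i=0$. Put $\partial_J=\prod_{i\in J}\partial_i$.

\begin{lem}\label{lemPoi}
For every such $F$, we have $\Var F\lesssim\kappa\sum_{1\le|J|\le2}\lambda^{|J|}\,\E(\partial_JF)^2$.
\end{lem}

\begin{proof}
Let $S$ range over single sites and edges. Let $\chi_S(\omega)$ indicate that $S\cap\omega=\emptyset$ and $\omega\cup S$ is feasible. We claim that
\begin{equation}\label{elem}
\EE(f)\lesssim\sum_S\lambda^{|S|}\,\E\big[\chi_S\,(f(\omega\cup S)-f(\omega))^2\big].
\end{equation}
Perform the move \eqref{birth} by adding $x$ together with the first site of $L$, if there is one, and then the other sites of $L$ one at a time. Apply Cauchy--Schwarz in the form $(\sum a_j)^2\le2\sum2^{r_j}a_j^2$, where $r_j$ is the number of steps after the $j$-th. A given step leaves at most two choices for $x$. The whole move is then determined by the set $L'\subset N(x)$ still to be added. Summing $(2\lambda)^{|L'|}$ gives \eqref{elem} with the factor $4(1+2\lambda)^{2d}\le4M^2$.

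By independence, $\Var F\le\E\Var_\tau F+\E\Var_\omega F$. The first term is at most $p\sum_y\E(\partial_{\iota_y}F)^2$ by the Efron--Stein inequality. For the second we use \eqref{elem}. Adding $S$ changes $\iota$ to $\iota^-=\iota\sm N[S]$, so the increment of $F$ is
\[
\big[F(\omega\cup S,\iota^-)-F(\omega,\iota^-)\big]+\big[F(\omega,\iota^-)-F(\omega,\iota)\big].
\]
Given $\omega$, the event $\iota=\iota^-$ has probability at least $q^{4d}\ge M^{-2}$. So we may replace $\iota^-$ by $\iota$ in the first bracket at the cost of a factor $M^2$. That bracket then equals $\sum_{\emptyset\ne J\subset S}\partial_JF$, with derivatives in $\omega$. For the same reason, the mean square of the second bracket is at most a constant times $M^2$ times the mean variance of $F$ in the marks on $N[S]$. By Efron--Stein it is $\lesssim\lambda\sum_{y\in N[S]}\E(\partial_{\iota_y}F)^2$. Finally, $\sum_{S\ni x}\lambda^{|S|}\lesssim\lambda$ and $\sum_{S:\,y\in N[S]}\lambda^{|S|}\lesssim1$.
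\end{proof}

A \emph{local sum} is a function $F=\sum_vh_v$, where $h_v$ depends only on the coordinates over $N[v]$ and $\partial_{\omega_y}\partial_{\iota_y}h_v=0$ for all $y$. Put
\[
\|h\|^2=\sum_v\sum_{1\le|J|\le3}\lambda^{|J|}\,\E(\partial_Jh_v)^2.
\]

\begin{lem}\label{lemLin}
For a local sum, the coefficients $c_i=\E\,\partial_iF$ satisfy
\[
\Var\Big(F-\sum_ic_i\xi_i\Big)\lesssim\kappa^2\|h\|^2,\qquad\sum_ic_i^2\lesssim\lambda^{-2}\|h\|^2.
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lemPoi} to $F-\sum c_i\xi_i$, and then to each $\partial_iF$. This bounds the variance by $\kappa^2\sum_{2\le|J|\le3}\lambda^{|J|}\E(\partial_JF)^2$, up to a factor $CM^C$. Two distinct sites of $\Z^d$ lie in at most two of the sets $N[v]$. So at most two terms $h_v$ contribute to each $\partial_JF$, and the first bound follows. At most $2d+1\lesssim1/\lambda$ terms contribute to each $c_i$, which gives the second.
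\end{proof}

\subsubsection{Proof of Lemma~\ref{lemKey}}

Let $f=f(\omega)$ have mean zero and variance $\sigma^2$. Put $a_x=\E[f\omega_x]$ and $b_x=\lambda\E[fu_x]$, so that $\E[f\iota_x]=qb_x$. We write $|\cdot|$ for the Euclidean norm.

\paragraph{Covariances with single sites.}
Let $\mathsf A$ be the adjacency matrix of $V$, and let $\mathsf W=\operatorname{diag}(\E W_x)$ and $\mathsf U=\operatorname{diag}(\lambda\E u_x)$. Then $0\le\mathsf U\le\lambda\le\mathsf W\le\theta$, and $\mathsf{WA}$ and $\mathsf{UA}$ have operator norms $\lesssim1$. We claim that
\begin{equation}\label{MF}
a+b-\mathsf{WA}b=r_1,\qquad b+\mathsf{UA}a=r_2,
\end{equation}
with
\begin{equation}\label{err}
|r_1|+|r_2|\lesssim\sqrt{\lambda\EE(f)}+\lambda(|a|+|b|)+\kappa\lambda\sigma.
\end{equation}

For the second equation take $h_y=s_y\lambda u_y$ with an arbitrary vector $s$. Then $\|h\|\lesssim\lambda|s|$. By Lemma~\ref{lemLin}, Cauchy--Schwarz and duality in $s$, the vector with entries $b_y-\lambda\sum_x\E[\partial_{\omega_x}u_y]\,a_x$ has norm $\lesssim\kappa\lambda\sigma$. By \eqref{odds}, $\E\,\partial_{\omega_x}u_y=-(1+O(\theta))\E u_y$ for $x\in N[y]$. The relative error and the term $x=y$ contribute $\lesssim\lambda|a|$.

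For the first equation, note that $W_x=\lambda$ when $\omega_x=1$. So \eqref{birth} gives
\[
(1+\lambda)a_x+b_x-\E[fW_x]=\E[f-f\circ D_x],
\]
and the square of the right side is at most $\theta\EE_x(f)$. Take $h_x=s_x\lambda\prod_{y\sim x}(1+\iota_y/q)$. Then $\E[h_x|\omega]=s_xW_x$ and $\|h\|\lesssim\lambda|s|$. Moreover, $\E\,\partial_{\iota_y}h_x=s_x(1+O(\lambda))\E W_x$ for $y\sim x$. As before, the vector $(\E[fW_x])_x$ differs from $\mathsf{WA}b$ by $\lesssim\kappa\lambda\sigma+\lambda|b|$ in norm. This proves \eqref{err}.

The system \eqref{MF} is stable however large $\mathsf{WA}$ is. To see this, put $b'=-\mathsf{UA}a=b-r_2$ and $r=r_1-r_2+\mathsf{WA}r_2$. Then $a+b'-\mathsf{WA}b'=r$. Use the scalar product $\langle x,y\rangle_*=\langle x,\mathsf W^{-1}y\rangle$. Since $\mathsf A$ is symmetric and $\mathsf U\le\mathsf W$,
\[
\langle a,r\rangle_*=|a|_*^2+\langle a,b'\rangle_*+\langle\mathsf Aa,\mathsf{UA}a\rangle
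\ge|a|_*^2+\langle a,b'\rangle_*+|b'|_*^2\ge\tfrac12|a|_*^2.
\]
Hence $|a|+|b|\lesssim|r_1|+|r_2|$. By \eqref{small}, the middle term of \eqref{err} can be absorbed, and we obtain
\begin{equation}\label{ab}
\lambda^{-1}(|a|^2+|b|^2)\lesssim\EE(f)+\kappa^2\lambda\sigma^2.
\end{equation}
For $v\notin\G$ we have $p\le\PP(\omega_v=1)\le1/2$. So these sites contribute $\lesssim|a|^2/\lambda$ to the sum in Lemma~\ref{lemKey}.

\paragraph{Covariances with the events $A_{v,i}$.}
For $v\in\G$ put
\[
g_{v,i}=\E[f|A_{v,i}],\qquad g_v=\sum_ig_{v,i}\one_{A_{v,i}},\qquad T_v=\E g_v^2,\qquad T=\sum_{v\in\G}T_v.
\]
By \eqref{odds}, $\Var\E[f|\FF_v]\le(1+\theta)T_v$. By \eqref{birth}, $\E[g_v\,f\circ D_v]=\E[fh_v]$, where
\[
h_v=\lambda(1-\omega_v)\sum_ig_{v,i}\prod_{j<i}(1-\omega_{y_j})\,\Big(\omega_{y_i}+\frac{\iota_{y_i}}q\Big)\prod_{j>i}\Big(1+\frac{\iota_{y_j}}q\Big).
\]
We show that $\|h\|^2\lesssim\lambda T$. Let $\pi_i$ be the probability that $v,y_1,\dots,y_i$ are all empty. Adding $v$ and $y_i$ shows that $\PP(A_{v,i})\ge\lambda^2\pi_i$.

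Fix $J$ with $|J|\le3$, and let $\bar J$ be the set of sites underlying it. Let $I$ be the number of marks in $N(v)$. Define
\[
\chi_i=\zeta_i\prod_{j<i,\ y_j\notin\bar J}(1-\omega_{y_j}),\qquad
\zeta_i=\begin{cases}1,&y_i\in\bar J,\\ \omega_{y_i}+\iota_{y_i},&y_i\notin\bar J.\end{cases}
\]
Then $|\partial_Jh_v|\le C\lambda3^I\sum_i|g_{v,i}|\chi_i$. At most $I+4$ of the indicators $\chi_i$ are nonzero, so
\[
(\partial_Jh_v)^2\le C\lambda^2\,18^I\sum_ig_{v,i}^2\chi_i.
\]
We have $\E[18^I|\omega]\lesssim1$ and $\E[18^I\iota_y|\omega]\lesssim\lambda$. Together with \eqref{odds}, this gives
\[
\E(\partial_Jh_v)^2\lesssim\lambda^2\sum_ig_{v,i}^2\,\pi_i\big(\lambda+\one\{y_i\in\bar J\}\big).
\]
The sum of $\lambda^{|J|}$ over all $J$ above $N[v]$ is $\lesssim1$. The sum over those with $y_i\in\bar J$ is $\lesssim\lambda$. Hence $\|h\|^2\lesssim\lambda T$, as claimed.

Finally, Lemma~\ref{lemLin} gives
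\[
T=\sum_v\E[(f-f\circ D_v)g_v]+\E\Big[f\sum_vh_v\Big]
\lesssim\sqrt T\Big(\sqrt{\EE(f)}+\frac{|a|+|b|}{\sqrt\lambda}+\kappa\sqrt\lambda\,\sigma\Big).
\]
Insert \eqref{ab} and $\sigma^2\le\kappa\EE(f)$. This yields $T\lesssim(1+\lambda\kappa^3)\EE(f)$ and proves Lemma~\ref{lemKey}.\qed

\subsubsection{Decay of correlations}

Consider the Markov process that jumps from $\omega$ to $D_x\omega$ at rate $1$ and makes the moves \eqref{birth} at rate $\lambda^{1+|L|}$. It is reversible with Dirichlet form $\EE$. It can be driven by rate-one Poisson clocks at the sites, with each ring involving only spins within distance two. If $P_t$ is its semigroup, then
\[
\Cov(\omega_x,\omega_y)=\Cov(P_t\omega_x,P_t\omega_y)+\E\big[P_t(\omega_x\omega_y)-P_t\omega_x\,P_t\omega_y\big].
\]
The first term is at most $\e^{-2t/K}$ in absolute value. For the second, fix the initial configuration and put $j=\lfloor|x-y|_1/10\rfloor$. The two spins at time $t$ are determined by disjoint sets of clocks, unless a time-ordered chain of $j$ rings with steps of length at most four leads to $x$ or $y$. This has probability at most $2(9^dt)^j/j!$. Taking $t$ to be a small multiple of $j$ gives
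\[
|\Cov(\omega_x,\omega_y)|\le C'\e^{-c'|x-y|_1},
\]
with constants depending only on $d$ and $p$.

By (F1) and \eqref{odds}, deleting a site $y$ changes $\nu_V(\omega_0=0)$ by at most $2C'\e^{-c'|y|_1}$. Deleting the sites outside $B_r$ one at a time proves $(\mathrm M_d)$.\qed

\subsection{Proof of Proposition~\ref{propFail}}

Suppose the proposition is false for some $\eps>0$. Then $(\mathrm M_{d-3})$ holds along a sequence $d\to\infty$ with densities $p=p(d)$ satisfying \eqref{window}. We may assume $p\to p_*\in[0,1]$. Asymptotic notation refers to this sequence, and constants $C$ do not depend on $d$.

\subsubsection{The decorated lattice}

Let $n,t,s'\ge1$ and $s\ge0$ be integers. We build a graph $G$ on the set of \emph{hubs} $\Z^3\times\Z^n$. The sets $\{j\}\times\Z^n$ are the \emph{layers}. Nearest-neighbor edges within a layer are \emph{horizontal}, and the others are \emph{vertical}.
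\begin{itemize}
\item Replace each horizontal edge by a path of length two.
\item Replace each vertical edge by two parallel paths, of lengths two and four. Their midpoints are \emph{centers}. The other two inner sites of the long path are \emph{arms}.
\item Give each center $t$ new neighbors, called \emph{supports}. Attach $s'$ leaves to each support and $s$ leaves to each hub.
\end{itemize}

This graph is an induced subgraph of $\Z^D$, where
\[
D=n+9+\lceil t/2\rceil+\lceil\max\{s,s'\}/2\rceil.
\]
To see this, put $h_i=i(e_1+e_2)\in\Z^3$ and $f_i=(-1)^ie_3$. Join $h_i$ to $h_{i+1}$ through $h_i+e_1$, and also through $h_i+f_i$, $h_i+e_2+f_i$, $h_{i+1}+f_i$. The resulting chain $\mathsf C$ has no further adjacencies. Call the $h_i$ the hubs of $\mathsf C$, and the even integers the hubs of $\Z$. The points of $\mathsf C^3\times\Z^n$ with at most one non-hub entry induce the graph of the first two steps. Using $r$ new coordinates, one can attach up to $2r$ leaves to each site of an independent set. Do this for the centers, and then for the supports and hubs together.

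Put $m=2n$ and
\[
z=\frac{q^s}\lambda,\qquad Z_1=1+\lambda q^{-s'},\qquad Z_0=Z_1-\lambda,\qquad
\alpha=\lambda\Big(\frac{Z_1}{Z_0}\Big)^t,\qquad\beta=\frac\lambda{Z_0^t}.
\]
Here $Z_1$ and $Z_0$ are the partition functions of a support with its leaves when the center is occupied and empty, respectively. Fix $c=(1+\eps/2)\e$ and take $n=\lceil c/(2pz)\rceil$. We choose $s,s',t$ so that $D\le d-3$ and
\begin{equation}\label{par}
z\to0,\qquad\beta=o(p^4q^2),\qquad\min\{p,1/\alpha\}\to0,\qquad\alpha+1/q\le m^C.
\end{equation}
It follows that $mpz\to c$, $q^m\to0$, and $m\ge\max\{1/p,1/z\}$.
\begin{itemize}
\item If $p_*=1$, take $s=0$, $s'=1$, $t=2$. Then $z=q/p$, $\beta\le\lambda^{-3}$ and $\lambda\le\alpha\le4\lambda$. Also $D\le c/(2q)+12\le d-3$ by \eqref{window}.
\item If $0<p_*<1$, take $s'=1$ and $s=t=\lfloor\log\log d\rfloor$. Then $1/z$, $m$, $\alpha$ and $1/\beta$ all grow exponentially in $s$, and $D=(\log d)^{O(1)}$.
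\item If $p_*=0$, put $\Lambda=\log(1/p)$ and take
\[
s=\lceil(\Lambda+\tfrac12\log\Lambda)/\ell\rceil,\qquad s'=\lceil(1+\eps/2)\Lambda/\ell\rceil,\qquad t=\lceil8/\eps\rceil.
\]
Then $z\sim\Lambda^{-1/2}$, $Z_0\sim p^{-\eps/2}$, $\beta=O(p^5)$ and $\alpha\sim p$. Also $D\sim(1+\eps/2)\Lambda/(2p)$, while $\Lambda/(2p)\le d/(1+\eps)$ by \eqref{window}.
\end{itemize}

Let $G_L$ be the same abstract graph built over $(\Z/L\Z)^{3+n}$, with $L$ even and large. Consider the first-layer model on $G_L$ with all sites constrained. For a hub $u$ put $\sigma_u=1-\omega_u$, and let $N_u$ be the sum of $\sigma$ over its $m$ horizontal neighbors. Let $W(\sigma)$ be the total weight of the feasible configurations with hub spins $\sigma$.

\begin{lem}\label{lemHub}
There is $\delta=o(1)$, independent of $L$, such that changing $\sigma_u$ from $0$ to $1$ multiplies $W(\sigma)$ by a factor between $\e^{-\delta}zq^{N_u}$ and $\e^{\delta}zq^{N_u}$.
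\end{lem}

\begin{proof}
Fix the other hubs. Let $W^*$ be the total weight when $u$ is occupied and its own constraint is dropped. In this ensemble each neighbor of $u$ is occupied with conditional probability at least $p$, whatever the other spins are. So the weight of $\sigma_u=0$ lies between $(1-q^m)W^*$ and $W^*$.

As in Lemma~\ref{lemRec}, the weight of $\sigma_u=1$ equals $\lambda^{-1}W^*\prod_{y\sim u}(1-t_y)$. Here $t_y$ is the probability that $y$ is an isolated particle when $u$ is removed and $y$ and some other neighbors of $u$ are unconstrained. For a leaf, $t_y=p$. For the midpoint of a horizontal edge, $t_y=p$ if the other hub is empty, and $t_y=0$ otherwise. These factors give $zq^{N_u}$.

Six centers and six arms remain. For a center, emptying it and freeing its supports shows that $t_y\le\beta$. For an arm, $t_y\le p$, and occupying the adjacent center shows that $t_y\le1/\alpha$. Now use \eqref{par}.
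\end{proof}

\subsubsection{An infrared bound}

\begin{lem}\label{lemIR}
For every finitely supported $\phi:\Z^n\to\mathbb R$,
\[
\limsup_{L\to\infty}\Var\Big(\sum_x\phi_x\sigma_{(0,x)}\Big)\le m^C\sum_x\phi_x^2.
\]
\end{lem}

\begin{proof}
\emph{The vertical kernel.} Expand the constraint at each hub by giving the hub three states. It is empty with weight $1$, or occupied without constraint with weight $\lambda$, or occupied with all neighbors empty with weight $-\lambda$. Given these states, the sums over the decorations factorize. Write $[v]=vv^{\mathsf T}$. Distinguish whether the center of a path is empty, occupied without constraint, or isolated. Up to positive constants, the short and the long path then contribute the matrices
\begin{align*}
K_1&=[(1,1,1)]+\alpha[(1,1,0)]-\beta[(1,0,0)],\\
K_2&=[(q,1,q)]+\alpha[(1,1,q)]-\beta q^2[(1,1,1)].
\end{align*}
A vertical edge contributes their entrywise product $K$. Its entries lie in $[0,(1+\alpha)^2]$. On expanding the product, the positive terms include
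\[
\alpha[(1,1,q)]+\alpha[(q,1,0)]+\alpha^2[(1,1,0)],
\]
and the negative terms have total norm at most $4\beta(1+\alpha)$. The matrix formed by these three vectors has determinant $\pm pq$, so its least singular value is at least $pq/7$. Since $\alpha\ge p$, we have $\min\{\alpha,\alpha^2\}\ge p^2(1+\alpha)/2$. By \eqref{par}, the least eigenvalue of $K$ is eventually at least $(1+\alpha)p^4q^2/200$. Put
\[
J=\frac{p^4q^2}{600(1+\alpha)}\ge m^{-C}.
\]
Multiplying the entries of $K$ by $\e^{J(\sigma-\sigma')^2/2}$ changes it by at most $3(1+\alpha)^2J$ in norm. So the resulting matrix $K_0$ is positive semidefinite.

\emph{Gaussian domination.} We follow \cite{FSS,FILS}, and include the argument because some weights are negative. Let $\nabla$ be the gradient along vertical edges. For a real function $h$ on the hubs put
\[
\Xi(h)=\E\exp\Big(-\frac J2\big(|\nabla(\sigma+h)|^2-|\nabla\sigma|^2\big)\Big).
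\]
Cut the torus between layers into two mirror-image halves. Each cut edge carries the kernel $K_0\cdot\e^{-J(a-a')^2/2}$, where $a$ and $a'$ are the values of $\sigma+h$ at its ends. This kernel is positive semidefinite. The sums over the two halves are real functions of the boundary variables, and their signs do not matter for Cauchy--Schwarz. Hence $\Xi(h)^2\le\Xi(h^+)\Xi(h^-)$, where $h^\pm$ are the symmetric extensions of the two halves of $h$.

The function $\Xi$ is positive, depends only on $\nabla h$, and tends to $0$ as $|\nabla h|\to\infty$. Take a maximizer that differs on as few pairs of adjacent layers as possible. If there were such a pair, we could cut through it. Then both $h^\pm$ would be maximizers, and one of them would have fewer such pairs. So $\Xi\le\Xi(0)=1$.

Expanding to second order gives $\Var\langle\nabla h,\nabla\sigma\rangle\le|\nabla h|^2/J$. Apply this to $h_{(j,x)}=\phi_x\e^{\mathrm ik\cdot j}$ and put $F_j=\sum_x\phi_x\sigma_{(j,x)}$. For $k\ne0$, the Fourier transform of $j\mapsto\Cov(F_0,F_j)$ is at most $|\phi|^2/(J\sum_{i=1}^3(2-2\cos k_i))$. Averaging over $k$ in three dimensions yields
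\begin{equation}\label{IR}
\Var F_0\le\frac{C|\phi|^2}J+L^{-3}\sum_j\Cov(F_0,F_j).
\end{equation}

\emph{The zero mode.} Condition on the spins outside the graph ball of radius $r$ around a hub $u$. Reveal also all neighbors of the occupied sites outside this ball. By (F1) and then (F2), the conditional law near $u$ is a mixture of measures $\nu_V$, where $V\Subset G$ contains the graph ball of radius $r-3$. Since $G$ is a connected induced subgraph of $\Z^{d-3}$, condition $(\mathrm M_{d-3})$ applies. It shows that the conditional mean of $\sigma_u$ tends to a constant as $r\to\infty$, uniformly in the conditioning and in large $L$. So covariances of distant hubs are uniformly small, and the last term of \eqref{IR} vanishes as $L\to\infty$.
\end{proof}

\subsubsection{The mean-field equation}

Let $P$ be the transition matrix of simple random walk within the layers. Pairing steps with opposite steps gives $P^{2k}(0,0)\le(2k)!\,m^{-k}$. Fix an odd $k>C+2$, with $C$ from Lemma~\ref{lemIR}. Since $1/z\le m$, we can choose $L=L(d)$ so large that
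\begin{equation}\label{conc}
\Var\big((P^k\sigma)_v\big)=o(z^2).
\end{equation}

Call a hub $(j,x)$ even or odd according to the parity of $x$. Let $\FF$ be generated by the even hub spins. For odd $u$ put $\varphi_u=\E[\sigma_u|\FF]/z$, and put $\vartheta=\E\sigma_u/z$. By translation invariance, $\vartheta$ is the same for all hubs. By Lemma~\ref{lemHub}, we have $\varphi_u=(1+o(1))q^{N_u}$ uniformly. In particular $\varphi_u\le2$ and
\begin{equation}\label{mf1}
\vartheta=\E q^{N_u}+o(1).
\end{equation}

Let $v$ be even. Conditioning on $\FF$ in \eqref{conc} gives $\Var((P^k\varphi)_v)=o(1)$. The field $\varphi$ is stationary on the odd hubs of a layer. So $\Var((P^i\varphi)_v)$, for odd $i$, is the $i$-th moment of a spectral measure of $P^2$ with total mass $\Var\varphi_u\le4$. By H\"older's inequality, $\Var((P\varphi)_v)=o(1)$. Thus $(P\varphi)_v-\vartheta\to0$ in probability.

Now reveal the horizontal neighbors of $v$ one at a time. By Lemma~\ref{lemHub}, each has $\sigma_u=1$ with conditional probability $(1+o(1))z\varphi_u$. Since $mpz\to c$, we get $\E[q^{N_v}|\FF]=\e^{-c(P\varphi)_v}+o(1)$. Therefore
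\begin{equation}\label{mf2}
\E q^{N_v}=\e^{-c\vartheta}+o(1).
\end{equation}
By \eqref{mf1} and \eqref{mf2}, $\vartheta$ converges to the unique solution $\vartheta_*$ of $\vartheta_*=\e^{-c\vartheta_*}$.

\subsubsection{Instability of the symmetric solution}

Let $\mathcal N$ be the number of even hubs, and put $\mathcal Z=\sum_\sigma W(\sigma)/W(0)$. Let $H$ be the binary entropy function, and define
\[
\Psi(x)=x-x\log x+\e^{-cx}.
\]
By Lemma~\ref{lemHub}, $W(\sigma)/W(0)$ lies between the two numbers $(z\e^{\pm\delta})^{|\sigma|}\prod_{u\text{ odd}}q^{\sigma_uN_u}$.

Write $\log\mathcal Z$ as the entropy of $\sigma$ plus the mean of $\log(W(\sigma)/W(0))$. Bound the entropy of the even spins by subadditivity. Bound the contribution of the odd spins, given the even ones, by the Gibbs variational inequality. Using \eqref{mf2}, we get
\[
\frac{\log\mathcal Z}{\mathcal N}\le H(z\vartheta)+z\vartheta(\log z+\delta)+\E\log\big(1+z\e^\delta q^{N_u}\big)\le z\big(\Psi(\vartheta_*)+o(1)\big).
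\]
For a lower bound, fix $x>0$. Use the variational inequality with i.i.d.\ even spins of density $zx$, and sum out the odd spins. With $B$ binomial with parameters $m$ and $zx$,
\[
\frac{\log\mathcal Z}{\mathcal N}\ge H(zx)+zx(\log z-\delta)+\E\log\big(1+z\e^{-\delta}q^B\big)=z\big(\Psi(x)+o(1)\big).
\]
Hence $\vartheta_*$ maximizes $\Psi$. But $y=c\vartheta_*$ satisfies $y\e^y=c>\e$, so $y>1$ and
\[
\Psi''(\vartheta_*)=-\frac1{\vartheta_*}+c^2\e^{-c\vartheta_*}=\frac{y^2-1}{\vartheta_*}>0.
\]
This contradiction proves Proposition~\ref{propFail}.\qed

\end{document}
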